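\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fb}{\bar f}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}

\title{Face numbers of Minkowski sums of many polytopes:\\ arbitrary orientations and a closed formula for the maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weibel proved that the face numbers of a Minkowski sum of $r\geq d$ full-dimensional polytopes in general orientations in $\R^d$ are linear functions of those of the sums of fewer than $d$ summands. No such identity holds for all polytopes.

In this paper, we prove a replacement that needs no hypothesis on orientations or dimensions, and that becomes Weibel's identity in general orientations. It yields all the inequalities that bound the number of $k$-faces of a sum by a nonnegative combination of the numbers of $k$-faces of its partial sums. For vertices in general position, we split the identity into nonnegative terms and find the exact maximum of each term. This gives a closed formula for the maximum number of $k$-faces of a Minkowski sum, for all $d$, $k$, $r$ and all numbers of vertices. In this generality, the maximum was known only through a recursion. If the dimensions of the summands are also prescribed, we show that a maximal f-vector need not exist.
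\end{abstract}

\section{Introduction}

Let $P_1,\ldots,P_r$ be polytopes in $\R^d$. For $S\subseteq[r]=\{1,\ldots,r\}$, the \emph{Minkowski sum} $P_S$ is the set of points $\sum_{i\in S}x_i$ with $x_i\in P_i$. We write $P=P_{[r]}$ and $P_\emptyset=\{0\}$. Counting the faces of such sums is a basic step in complexity estimates, from Gr\"obner bases~\cite{GS} to neural networks~\cite{MRZ}.

One convention lets us treat summands of all dimensions together. For a polytope $Q\subset\R^d$, let $\fb_k(Q)$ be the number of its $k$-faces, where $Q$ itself is counted $1+(-1)^{d-1-\dim Q}$ times. If $Q$ is full-dimensional and $k<d$, this is the usual number $f_k(Q)$.

Weibel~\cite{Weibel} showed that $r\geq d$ full-dimensional polytopes in general orientations satisfy
\begin{equation}\label{eq:weibel}
\fb_k(P)=\sum_{j=0}^{d-1}(-1)^{d-1-j}\binom{r-1-j}{d-1-j}\sum_{|S|=j}\fb_k(P_S),\qquad 0\leq k\leq d-1.
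\end{equation}
Here his correction term for vertices in odd dimension appears as $\fb_0(P_\emptyset)=2$. He deduced that, for such polytopes, $f_k(P)\leq\sum_{|S|=d-1}f_k(P_S)$, and he found the maximum number of vertices of their sum. Mont\'ufar, Ren and Zhang~\cite{MRZ} extended the counting formula to summands of any dimension, still in general orientations. They also gave an explicit maximum for the number of vertices.

For faces of higher dimension, the maximum in terms of the numbers of vertices of the summands was found for two and three summands in~\cite{KT2,KKT}. Adiprasito and Sanyal~\cite{AS} then proved, by commutative algebra, that one family maximizes all face numbers at once. Karavelas and Tzanaki~\cite{KT} gave a geometric proof for $r<d$ full-dimensional summands. Both papers describe the maximum by a recursion.

Our first result removes both hypotheses from Weibel's theorem.

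\begin{thm}\label{thm:main}
Let $P_1,\ldots,P_r$ be arbitrary polytopes in $\R^d$, with $r\geq d\geq2$, and let $0\leq k\leq d-1$.
\begin{enumerate}
\item[(a)] There are integers $w_k(I)\geq0$, indexed by the sets $I\subseteq[r]$ with $|I|\leq d-1$, such that
$$
\fb_k(P)=\sum_I w_k(I)\qquad\text{and}\qquad \fb_k(P_S)\geq\sum_{I\subseteq S}w_k(I)\quad\text{for all }S\subseteq[r].
$$
For polytopes in general orientations, they can be chosen so that equality holds for all $S$.
\item[(b)] Identity~\eqref{eq:weibel} holds whenever no nonzero linear function is maximized on faces of positive dimension in $d$ different summands. This includes all polytopes in general orientations.
\end{enumerate}
\end{thm}

Part (b) is a modest extension of~\cite{Weibel,MRZ}, and the main point is part (a). Informally, every face of the sum can be recovered from at most $d-1$ summands, however degenerate the family is. Such small defining sets play the same role as in the sampling method of Clarkson and Shor~\cite{CS}. The resulting inequalities are the best possible:

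\begin{cor}\label{cor}
Let $r\geq d\geq2$ and $0\leq k\leq d-1$, and let $c_S\geq0$ for $\emptyset\neq S\subseteq[r]$. The inequality
$$
f_k(P)\leq\sum_S c_Sf_k(P_S)
$$
holds for all families of $d$-dimensional polytopes if and only if $\sum_{S\supseteq I}c_S\geq1$ for every set $I$ of cardinality $d-1$. In particular, $f_k(P)\leq\sum_{|S|=d-1}f_k(P_S)$ in all orientations.
\end{cor}

This cannot be obtained by simply perturbing the summands, since a perturbation may increase both sides.

Our second result refines~\eqref{eq:weibel} and bounds each of its terms. Fix integers $n_1,\ldots,n_r\geq2$. For $|S|\leq d-1$, write $d-1-|S|=2J_S+\epsilon_S$ with $\epsilon_S\in\{0,1\}$. Define
$$
\sum_m N_S(m)x^m=\prod_{i\in S}(1+x+\cdots+x^{n_i-2}),\qquad
M_{S,j}=\sum_{m\geq 2j+\epsilon_S}N_S(m)\,\lambda_{\epsilon_S}(m,j),
$$
where
$$
\lambda_0(m,j)=\frac{m}{m-j}\binom{m-j}{j},\qquad \lambda_0(0,0)=2,\qquad \lambda_1(m,j)=\binom{m-1-j}{j}.
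$$
We set $\lambda_\epsilon(m,j)=0$ for $m<2j+\epsilon$.

\begin{thm}\label{thm:max}
Let $d\geq2$ and $r\geq1$, and let $P_i\subset\R^d$ have $n_i$ vertices.
\begin{enumerate}
\item[(a)] If the vertices are in general position, then
\begin{equation}\label{eq:gamma}
\sum_{k}\fb_k(P)\,y^k=\sum_{|S|\leq d-1}(1+y)^{|S|}(1+2y)^{\epsilon_S}\sum_{j=0}^{J_S}\gamma_{S,j}\,(y+y^2)^j,
\end{equation}
where $\gamma_{S,j}$ is an integer that depends only on $(P_i)_{i\in S}$, and $0\leq\gamma_{S,j}\leq M_{S,j}$.
\item[(b)] There is a family with vertices in general position such that $\gamma_{S,j}=M_{S,j}$ for all $S$ and all $j\leq J_S$.
\item[(c)] If $\sum_i(n_i-1)\geq d$ and $k<d$, the maximum of $f_k(P)$ over all families with $\dim P=d$ is the coefficient of $y^k$ in
$$
\sum_{|S|\leq d-1}(1+y)^{|S|}(1+2y)^{\epsilon_S}\sum_{j=0}^{J_S}M_{S,j}\,(y+y^2)^j.
$$
\end{enumerate}
\end{thm}

Since $M_{S,0}=\prod_{i\in S}(n_i-1)+(-1)^{\epsilon_S}$, the case $k=0$ is the vertex bound of~\cite{MRZ}. The maximum number of facets is $\sum_S2^{\epsilon_S}M_{S,J_S}$. For instance, if $d=4$ and $m_i=n_i-1\geq2$, it is
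$$
\sum_i\frac{n_i(n_i-3)}{2}+2\sum_{i<j}(m_im_j-1)+\sum_{i<j<k}(m_im_jm_k+1).
$$

The existence of a simultaneous maximizer is due to~\cite{AS}, and the bounds in (a) are closely related to the bounds proved there for h-vectors of Cayley complexes. What we add is the expansion~\eqref{eq:gamma} and the closed formula. The proof is elementary and does not use~\cite{AS}. It rests on Weibel's western-most corners, which we also count in dimensions \emph{above} $d$, until the sum has become a product of simplices.

We fix notation in Section~\ref{sec:mink} and illustrate the method in three dimensions in Section~\ref{sec:3d}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:high} and Theorem~\ref{thm:max} in Section~\ref{sec:max}, where we also examine the limits of these results. Section~\ref{sec:sum} is a summary, and two technical proofs are in the appendix.

\section{Minkowski sums}\label{sec:mink}

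Faces are nonempty, and a polytope is a face of itself. For a polytope $Q$ in an $e$-dimensional space, the \emph{multiplicity} $\mu(G)$ of a face $G$ is $1$ if $G\neq Q$, and $\mu(Q)=1+(-1)^{e-1-\dim Q}$. Thus
$$
\Phi(Q)=\sum_G\mu(G)\,y^{\dim G}=\sum_k\fb_k(Q)\,y^k.
$$

We write $\lin G$ for the linear space parallel to the affine hull of $G$. The \emph{tangent cone} $C(Q,G)$ is the cone generated by $Q-x$, for $x$ in the relative interior of $G$. It spans $\lin Q$, and the largest linear space it contains is $\lin G$. Its faces are the cones $C(F,G)$, for the faces $F\supseteq G$ of $Q$.

Let $Q^l$ be the face of $Q$ on which $\langle l,\cdot\rangle$ is maximal. Then $P_S^l=\sum_{i\in S}P_i^l$. Every face $G$ of $P$ decomposes uniquely as a sum $\sum_iG_i$ of faces of the summands, and $G_S=\sum_{i\in S}G_i$ is a face of $P_S$. The \emph{support} of a vector $l\neq0$ is
$$
I(l)=\{i:\dim P_i^l>0\}.
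$$
The summands are \emph{in general orientations} if $\dim P^l=\sum_i\dim P_i^l$ for all $l\neq0$. In that case $|I(l)|\leq d-1$.

Finite sets $V_1,\ldots,V_r\subset\R^d$ are \emph{in general position} if, for all nonempty $\sigma_i\subseteq V_i$,
$$
\dim\sum_i\conv\sigma_i=\min\Big\{d,\ \sum_i(|\sigma_i|-1)\Big\}.
$$
This condition is open and dense, and it is preserved by generic projections. It implies that the polytopes $P_i=\conv V_i$ are in general orientations. It also implies that, for $l\neq0$, the points of $V_i$ in $P_i^l$ are affinely independent.

For a function $\phi$ on subsets of $[r]$, put $\hat\phi(I)=\sum_{S\subseteq I}(-1)^{|I\setminus S|}\phi(S)$, so that $\phi(S)=\sum_{I\subseteq S}\hat\phi(I)$. If $\phi(S)$ depends only on $S\cap I_0$, then $\hat\phi(I)=0$ unless $I\subseteq I_0$.

Finally, we use the semicontinuity of face numbers~\cite[Section~5.3]{Grunbaum}: every polytope $Q'$ close enough to a polytope $Q$ in the Hausdorff metric has $f_k(Q')\geq f_k(Q)$.

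\section{Sums of polytopes in dimension 3}\label{sec:3d}

This section is informal, and the later proofs do not depend on it.

Take three segments in $\R^3$, no two of them parallel. Any two add up to a parallelogram, but the whole sum has $6$ or $8$ vertices according to whether their directions are coplanar. So the face numbers of the small partial sums do not determine those of the sum. For coplanar segments, the right side of~\eqref{eq:weibel} with $k=0$ is $8$, which is too large. For three copies of one tetrahedron it is $2$, which is too small. Thus~\eqref{eq:weibel} does not survive as an inequality in either direction.

Now let the vertices be in general position, and choose a generic vertical axis. On each facet of $P$, draw the horizontal direction that turns counterclockwise around the axis. Charge to the facet those of its faces from which this direction leads into the facet, including the facet itself. Every proper face of $P$ is charged exactly once, except the top and bottom vertices.

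A parallelogram receives faces with generating function $(1+y)^2$. A triangle receives $(1+y)^2$ or $y(1+y)$, and turning clockwise instead exchanges the two cases. Averaging over the two senses of rotation gives
$$
\Phi(P)=2+\sum_i\frac{t_i}{2}(1+y)(1+2y)+\sum_{i<j}x_{ij}(1+y)^2,
$$
where $t_i$ counts the triangles coming from $P_i$, and $x_{ij}$ the parallelograms coming from $P_i+P_j$. This is~\eqref{eq:gamma} for $d=3$.

To bound $x_{ij}$, we lift the vertices to $\R^5$, $\R^7$, and so on. Each lift adds nonnegative terms of the same kind to the formula. In the end $P_i+P_j$ is a product of two simplices, whose faces are known, and we read off $x_{ij}\leq(n_i-1)(n_j-1)+1$.

\section{Extension to higher dimensions}\label{sec:high}

We first restate Weibel's construction~\cite{Weibel} in terms of projections, in a form that allows any polytope. We then treat general orientations. Arbitrary polytopes are reduced to this case, one direction space at a time.

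Choose subspaces $\R^d=U_d\supset U_{d-2}\supset\cdots$ with $\dim U_e=e$, ending with $U_1$ or $U_0$. Let $K_e$ be the orthogonal complement of $U_{e-2}$ in $U_e$, and orient this plane. Let $Q^{(e)}$ be the orthogonal projection of $Q$ to $U_e$. The chain is \emph{admissible} for $Q$ if, for each $e\geq2$, the projection to $U_{e-2}$ is injective on all faces of $Q^{(e)}$ of dimension at most $e-2$. A generic chain is admissible for all the $P_S$, and we always work with a chain having this property.

If $F$ is an $(e-1)$-face of $Q^{(e)}$, then $K_e\not\subseteq\lin F$. Otherwise $K_e$ would meet the direction space of an $(e-2)$-face of $F$ in a nonzero vector. Consequently,
\begin{equation}\label{eq:star}
\dim(Q^{(e)})^l\leq e-2\qquad\text{for all nonzero }l\in U_{e-2}.
\end{equation}

For $l\in U_e$, the direction \emph{west} $\theta(l)$ is obtained by projecting $l$ to $K_e$ and rotating it by a positive right angle. A \emph{corner of $Q$ at level} $e\geq2$ is a pair $(l,G)$ such that:
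\begin{itemize}
\item $l\in U_e$ is a unit vector and $F=(Q^{(e)})^l$ has dimension $e-1$;
\item $G$ is a face of $F$ and $\theta(l)\in C(F,G)$.
\end{itemize}
If $d$ is odd, there are also two corners at level $1$: the pairs $(l,(Q^{(1)})^l)$ for the two unit vectors $l\in U_1$. A corner $(l,G)$ \emph{belongs to} the face of $Q$ that is the preimage of $G$.

\begin{lemma}\label{lem:step}
Let $Q\subset U_e$ with $e\geq2$, and let $\pi$ be the projection to $U_{e-2}$, assumed injective on the faces of $Q$ of dimension at most $e-2$. Say that a face $G$ \emph{survives} if $K_e\cap C(Q,G)=\{0\}$.
\begin{enumerate}
\item[(i)] A surviving face has no corner at level $e$. Any other face $G$ has exactly $\mu(G)$ corners at level $e$.
\item[(ii)] If $G$ survives, then $\pi G$ is a face of $\pi Q$ with preimage $G$, and it has the same dimension and multiplicity as $G$. Every face of $\pi Q$ of nonzero multiplicity arises in this way.
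\end{enumerate}
\end{lemma}

This is proved in Appendix~\ref{app:step}. In $U_1$ and $U_0$, every face $G$ has $\mu(G)$ corners by definition. Induction on the dimension therefore gives:

\begin{lemma}\label{lem:count}
Exactly $\mu(G)$ corners belong to each face $G$ of $Q$. If a corner $(l,H)$ belongs to $G$, then $H$ is affinely isomorphic to $G$.
\end{lemma}

The \emph{support} of a corner $(l,G)$ of $P$ is $I(l)$.

\begin{lemma}\label{lem:partial}
Let the summands be in general orientations. A corner of $P$ at level $e$ has support of cardinality at most $e-1$. The corners of $P$ with support contained in $S$ are in bijection with the corners of $P_S$. The bijection preserves levels and dimensions, and takes a corner belonging to $G$ to a corner belonging to $G_S$.
\end{lemma}

\begin{proof}
Let $l\in U_e$ be a unit vector. By~\eqref{eq:star} and admissibility, applied at the levels $d,d-2,\ldots,e+2$, the projection to $U_e$ is injective on $P^l$. Hence, for every $S$,
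$$
\dim(P_S^{(e)})^l=\sum_{i\in S}\dim P_i^l\leq\dim P^l\leq e-1.
$$
So $|I(l)|\leq e-1$. Moreover, $(P_S^{(e)})^l$ has dimension $e-1$ if and only if $\dim P^l=e-1$ and $I(l)\subseteq S$. In that case $P^l$ is a translate of $P_S^l$, and the translation takes $G_S$ to $G$ for every face $G$ of $P^l$. It therefore matches the corners with vector $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:count}, $\phi(S)=\fb_k(P_S)$ is the number of $k$-dimensional corners of $P_S$. Only finitely many pairs $(e,l)$ occur in these corners. The contribution of one pair is determined by $P_S^l$ up to translation, so it depends only on $S\cap I(l)$. The hypothesis says that $|I(l)|\leq d-1$, so $\hat\phi(I)=0$ for $|I|\geq d$. Therefore
$$
\phi([r])=\sum_{|I|\leq d-1}\hat\phi(I)=\sum_{|S|\leq d-1}\phi(S)\sum_{t=0}^{d-1-|S|}(-1)^t\binom{r-|S|}{t}.
$$
The inner sum equals $(-1)^{d-1-|S|}\binom{r-1-|S|}{d-1-|S|}$, which gives~\eqref{eq:weibel}.
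\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
In general orientations, let $w_k(I)$ be the number of $k$-dimensional corners of $P$ with support $I$. Lemmas~\ref{lem:count} and~\ref{lem:partial} give equality for all $S$.

Now let the summands be arbitrary. For each subspace $L$ that is the direction space of a $k$-face of $P$, make the following choices once and for all. Let $Q_i$ be the projection of $P_i$ to $L^\perp\cong\R^{d-k}$. Move each vertex $x$ of each $Q_i$ to a nearby point $x'$, so as to obtain polytopes $Q_i'$ with vertices in general position. Take the perturbation small enough that $\sum_ix_i'$ is a vertex of $Q'=\sum_iQ_i'$ whenever $\sum_ix_i$ is the decomposition of a vertex of $Q=\sum_iQ_i$. Fix a generic chain of subspaces in $L^\perp$.

Let $G=\sum_iG_i$ be a $k$-face of $P$, and let $L=\lin G$. Each $G_i$ is the preimage in $P_i$ of a vertex $x_i$ of $Q_i$, and $\sum_ix_i$ is a vertex of $Q$. The vertex $\sum_ix_i'$ of $Q'$ has multiplicity $\mu(G)$. Indeed, $Q'$ is a point exactly when $G=P$, and both multiplicities then equal $1+(-1)^{d-k-1}$. So $\mu(G)$ corners $\kappa$ of $Q'$ belong to this vertex.

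Choose a set $B(G)$ of at most $k$ indices such that $\sum_{i\in B(G)}\lin G_i=L$. Label the pair $(G,\kappa)$ with the union of $B(G)$ and the support of $\kappa$. By Lemma~\ref{lem:partial}, the label has at most $k+(d-k-1)=d-1$ elements. Let $w_k(I)$ be the number of pairs with label $I$. Then $\sum_Iw_k(I)=\fb_k(P)$.

Fix $S$, and consider the pairs whose label is contained in $S$. For such a pair, $G_S$ is a $k$-face of $P_S$ with direction space $L$, because $B(G)\subseteq S$. It remains to show that a given $k$-face $H$ of $P_S$ equals $G_S$ for at most $\mu(H)$ of these pairs.

The face $H$ determines $L$ and the vertices $x_i$ for $i\in S$. Once $L$ is known, $\kappa$ determines $G$. Hence the pairs with $G_S=H$ have distinct corners $\kappa$. By Lemma~\ref{lem:partial}, these give distinct corners of $Q_S'$, all belonging to the vertex $\sum_{i\in S}x_i'$. This vertex has multiplicity $\mu(H)$, since $Q_S'$ is a point exactly when $H=P_S$. Lemma~\ref{lem:count} completes the proof.
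\end{proof}

The sufficiency in Corollary~\ref{cor} follows. Every set of at most $d-1$ indices lies in one of exactly $d-1$ indices, so
$$
\sum_Sc_Sf_k(P_S)\geq\sum_Iw_k(I)\sum_{S\supseteq I}c_S\geq f_k(P).
$$
The necessity is proved in the next section.

\section{Maximum number of faces}\label{sec:max}

Put $\xi=1+y$, $\zeta=-y$ and $u=y+y^2$. Then $\xi$ and $\zeta$ are the roots of $x^2=x+u$. The classical formulas for the Lucas and Fibonacci polynomials read
\begin{equation}\label{eq:lucas}
\xi^m+(-1)^\epsilon\zeta^m=(1+2y)^\epsilon\sum_j\lambda_\epsilon(m,j)\,u^j,\qquad\epsilon\in\{0,1\},\ m\geq0.
\end{equation}
Both sides satisfy $X_m=X_{m-1}+uX_{m-2}$, and they agree for $m=0,1$. Note that the coefficients $\lambda_\epsilon(m,j)$ are nonnegative.

Let the vertex sets $V_i$ be in general position in $\R^d$. We extend the chain of subspaces upwards. Appending two generic coordinates to each point gives sets in general position in $\R^{d+2}$. A face of dimension at most $d$ of a lifted partial sum is spanned by subsets $\sigma_i$ with $\sum_i(|\sigma_i|-1)\leq d$. It projects injectively to $\R^d$, by general position there.

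We repeat this until we reach a dimension $E\equiv d\pmod2$ with $E\geq d$ and $E>\sum_i(n_i-1)$. Below $d$ we use generic subspaces. We obtain an admissible chain $U_E\supset\cdots\supset U_d\supset\cdots$, and point sets in general position at every level. Denote the partial sums at level $e$ by $P_T^{(e)}$, so that $P_T^{(d)}=P_T$, and put
$$
W_S^{(e)}=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,\Phi(P_T^{(e)}).
$$
By Lemmas~\ref{lem:count} and~\ref{lem:partial}, $W_S^{(e)}$ is the sum of $y^{\dim G}$ over the corners $(l,G)$ of $P^{(E)}$ with support $S$ and level at most $e$. In particular,
\begin{equation}\label{eq:W}
\Phi(P)=\sum_{|S|\leq d-1}W_S^{(d)}.
\end{equation}

\begin{lemma}\label{lem:mono}
Let $s=|S|\leq d-1$ and $\epsilon=\epsilon_S$. At each level $e$,
$$
W_S^{(e)}=\xi^s(1+2y)^\epsilon\,\Gamma_S^{(e)}(u),
$$
where $\Gamma_S^{(e)}$ is a polynomial with nonnegative coefficients, and its nonzero terms have degree at most $(e-1-s)/2$. Every coefficient of $\Gamma_S^{(e)}$ is nondecreasing in $e$.
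\end{lemma}

\begin{proof}
We have $W_S^{(0)}=0$. Also $W_\emptyset^{(1)}=2$, and $W_S^{(1)}=0$ for $S\neq\emptyset$. So the claim holds at the lowest level.

Let $e\geq2$, and let $l\in U_e$ be a unit vector with support $S$ such that $F=(P^{(e)})^l$ has dimension $e-1$. Up to translation, $F$ is a direct sum of simplices $\conv\sigma_i$ of positive dimension, for $i\in S$. There is a unique expression
$$
\theta(l)=\sum_{i\in S}\sum_{p\in\sigma_i}t_p\,p,\qquad\text{with }\sum_{p\in\sigma_i}t_p=0\text{ for each }i.
$$
No $t_p$ vanishes, since otherwise the nonzero vector $\theta(l)\in K_e$ would be parallel to an $(e-2)$-face. Suppose that $a_i+1$ points of $\sigma_i$ have a negative coefficient and $b_i+1$ have a positive one. Then $a_i,b_i\geq0$, and the sums $a=\sum_ia_i$ and $b=\sum_ib_i$ satisfy $a+b=e-1-s$.

A face $G$ of $F$ has $\theta(l)\in C(F,G)$ exactly when each $G_i$ contains all points of $\sigma_i$ with a negative coefficient. The corners with vector $l$ therefore contribute
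$$
\prod_{i\in S}y^{a_i}\xi^{b_i+1}=\xi^sy^a\xi^b
$$
to $W_S^{(e)}-W_S^{(e-2)}$. Reversing the orientation of $K_e$ exchanges $a$ and $b$ for every $l$, but leaves this difference unchanged. Hence
$$
W_S^{(e)}-W_S^{(e-2)}=\frac{\xi^s}{2}\sum_l\big(y^a\xi^b+y^b\xi^a\big).
$$
Put $m=|a-b|$, so that $m\equiv\epsilon\pmod2$. Then
$$
y^a\xi^b+y^b\xi^a=u^{\min(a,b)}\big(\xi^m+(-1)^\epsilon\zeta^m\big).
$$
By~\eqref{eq:lucas}, this is $(1+2y)^\epsilon$ times a polynomial in $u$ with nonnegative coefficients, of degree $(e-1-s-\epsilon)/2$. The lemma follows by induction on $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}(a)]
Let $\gamma_{S,j}$ be the coefficients of $\Gamma_S^{(d)}$. Then~\eqref{eq:gamma} follows from~\eqref{eq:W}, and $\gamma_{S,j}$ is nonnegative and depends only on $(P_i)_{i\in S}$. It is an integer, because $W_S^{(d)}$ and the polynomials $\xi^s(1+2y)^\epsilon u^j$ have integer coefficients, and the latter have lowest term $y^j$.

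At level $E$, each $P_T^{(E)}$ is a product of simplices, and is not full-dimensional. Taking account of the multiplicity of the whole polytope, we get
$$
\Phi(P_T^{(E)})=\prod_{i\in T}(1+\xi+\cdots+\xi^{n_i-1})+(-1)^{d-1}\prod_{i\in T}\zeta^{n_i-1}.
$$
Since $\zeta-1=-\xi$, it follows that
\begin{align*}
W_S^{(E)}&=\prod_{i\in S}(\xi+\cdots+\xi^{n_i-1})+(-1)^{d-1}\prod_{i\in S}(\zeta^{n_i-1}-1)\\
&=\xi^s\sum_mN_S(m)\big(\xi^m+(-1)^\epsilon\zeta^m\big).
\end{align*}
By~\eqref{eq:lucas}, $\Gamma_S^{(E)}=\sum_jM_{S,j}u^j$. Lemma~\ref{lem:mono} now gives $\gamma_{S,j}\leq M_{S,j}$.
\end{proof}

To attain the bounds, we need a family in which all partial sums keep their low-dimensional faces. Such families are called Minkowski neighborly in~\cite{AS}. They go back to Matschke, Pfeifle and Pilaud~\cite{MPP}; see also~\cite{KT}. Appendix~\ref{app:nb} gives a short construction in the same spirit, valid for all parameters.

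\begin{lemma}\label{lem:nb}
For $d\geq2$, there are sets $V_i\subset\R^d$ in general position, with $|V_i|=n_i$, that have the following property. Let $T\subseteq[r]$ be nonempty, and let $\emptyset\neq\sigma_i\subseteq V_i$ for $i\in T$, with $\sum_{i\in T}(2|\sigma_i|-1)\leq d-1$. Then there is a nonzero linear function whose set of maximizers in $V_i$ is $\sigma_i$, for every $i\in T$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:max}(b) and (c)]
Take the sets of Lemma~\ref{lem:nb}. The case $|T|=1$ shows that all points of $V_i$ are vertices of $P_i=\conv V_i$.

If $2k+|T|\leq d-1$, then every tuple $(\sigma_i)_{i\in T}$ with $\sum_i(|\sigma_i|-1)=k$ defines a $k$-face of $P_T$. So $P_T$ and $P_T^{(E)}$ have the same $k$-faces, and the multiplicities agree because $E\equiv d\pmod2$. The inequality $2k+|T|\leq d-1$ holds whenever $T\subseteq S$ and $k\leq J_S$. Hence $W_S^{(d)}\equiv W_S^{(E)}$ modulo $y^{J_S+1}$. Since $u^j$ has lowest term $y^j$, we get $\gamma_{S,j}=M_{S,j}$ for $j\leq J_S$. This proves (b).

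For (c), move the vertices of an arbitrary family slightly into general position. By semicontinuity, $f_k(P)$ does not decrease. The polynomials multiplying the $\gamma_{S,j}$ in~\eqref{eq:gamma} have nonnegative coefficients, so (a) gives the upper bound. The family of (b) attains it, and its sum has dimension $d$ by general position.
\end{proof}

The extremal summands have dimension $\min(d,n_i-1)$, so they are full-dimensional when $n_i>d$. They also show that Corollary~\ref{cor} cannot be improved.

\begin{proof}[Proof of the necessity in Corollary~\ref{cor}]
Fix $I$ with $|I|=d-1$. Take the extremal family with $n_i=n$ for $i\in I$ and $n_i=d+1$ otherwise, and let $n\to\infty$. We have $M_{I,0}=(n-1)^{d-1}+1$. For $S\neq I$ with $|S|\leq d-1$ and $j\leq J_S$, we have $M_{S,j}=O(n^{|S\cap I|+j})=O(n^{d-2})$.

Apply~\eqref{eq:gamma} to each subfamily. This gives $f_k(P_T)=\binom{d-1}{k}n^{d-1}+O(n^{d-2})$ if $T\supseteq I$, and $f_k(P_T)=O(n^{d-2})$ otherwise. The inequality of the corollary thus forces $\sum_{T\supseteq I}c_T\geq1$.
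\end{proof}

Next we show that~\eqref{eq:gamma} cannot be refined by any further linear relation.

\begin{prop}
On families of $r$ full-dimensional polytopes with vertices in general position, the numbers $\gamma_{S,j}$ with $1\leq|S|\leq d-1$ and $j\leq J_S$ satisfy no nontrivial affine relation. Hence every affine relation among the numbers $f_k(P_T)$ on this class follows from~\eqref{eq:gamma}, applied to the subfamilies.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:max}(b), a relation would hold for the $M_{S,j}$ for all large $n_1,\ldots,n_r$. For $m>2j$, the number $\lambda_\epsilon(m,j)$ is a polynomial in $m$ with leading term $m^j/j!$. For $m\leq2j$, the number $N_S(m)$ is constant once the $n_i$ are large. So $M_{S,j}$ is eventually a polynomial in the $n_i$, with leading form
$$
\frac1{j!}\int_{\prod_{i\in S}[0,n_i]}\Big(\sum_{i\in S}t_i\Big)^j\,dt.
$$
This form has degree $|S|+j>0$, and each of its monomials involves exactly the variables indexed by $S$. Distinct pairs $(S,j)$ therefore give forms with no monomial in common. So the $M_{S,j}$ and the constant $1$ are linearly independent.
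\end{proof}

It is natural to ask for a version of Theorem~\ref{thm:max} in which the dimensions of the summands are prescribed as well. This already fails for polygons.

\begin{prop}\label{prop:dim}
Among the $7$-dimensional sums of a pentagon and three triangles, none maximizes both the number of edges and the number of facets. Moreover, it is NP-hard to compute the maximum number of facets of a $(2r-1)$-dimensional sum of $r$ polygons, given their numbers of vertices in binary.
\end{prop}

\begin{proof}
Let $r\geq2$. A $(2r-1)$-dimensional sum of $r$ polygons is a projection of their product $\Pi\subset\R^{2r}$ along a vector $v=(v_1,\ldots,v_r)$. By semicontinuity, we may assume that no $v_i$ is zero or parallel to an edge of $P_i$. As in Lemma~\ref{lem:step}(ii), the proper faces of the sum correspond to the faces $G$ of $\Pi$ such that $C(\Pi,G)$ contains neither $v$ nor $-v$. Only $G=\Pi$ has a tangent cone containing both.

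The faces of $P_i$ whose tangent cone contains $v_i$ are the polygon itself and a path of $a_i+1$ edges with its $a_i$ inner vertices. Their generating function is $(1+y)(y+a_i)$. For $-v_i$ we get $(1+y)(y+b_i)$, where $a_i+b_i=n_i-2$. All nonnegative integer solutions $(a_i,b_i)$ can be realized. Therefore
$$
\Phi(P)=\prod_i(n_i+n_iy+y^2)+y^{2r}-(1+y)^r\Big(\prod_i(y+a_i)+\prod_i(y+b_i)\Big).
$$
The number of facets is a constant minus $D=\sum_{i<j}(a_ia_j+b_ib_j)$.

For $(n_i)=(5,3,3,3)$, the number of edges is maximal exactly when two of the $a_i$ and two of the $b_i$ vanish. This forces $D=4$. But $a=(3,0,0,0)$ gives $D=3$, and so more facets.

In general, $D$ is affine in each $a_i$, so it has a minimum at which every $a_i$ is $0$ or $n_i-2$. At such points,
$$
2D=\Big(\sum_ia_i\Big)^2+\Big(\sum_ib_i\Big)^2-\sum_i(n_i-2)^2.
$$
The maximum number of facets thus decides whether the integers $n_i-2$ can be split into two parts of equal sum. This is the NP-complete problem \textsc{Partition}.
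\end{proof}

\section{Summary}\label{sec:sum}

For arbitrary polytopes, each face of a Minkowski sum is accounted for by fewer than $d$ summands. This extends Weibel's relation to all orientations and dimensions, as a family of sharp inequalities. Counting corners above dimension $d$ as well as below bounds each term of the relation, and gives the maximal f-vector in closed form.

We have not determined the maximum of a single face number for summands of arbitrary prescribed dimensions. Proposition~\ref{prop:dim} shows that the answer must be of a different nature.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:step}}\label{app:step}

Write $K=K_e$, $C=C(Q,G)$ and $A=K\cap C$.

\begin{proof}[Proof of (i)]
If $(l,G)$ is a corner, then $\theta(l)$ lies in $A$, and it is nonzero by~\eqref{eq:star}. So surviving faces have no corner. Suppose that $A\neq\{0\}$. By admissibility, no nonzero vector of $A$ lies in a face of $C$ of dimension at most $e-2$. In particular, $\dim Q\geq e-1$.

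Let $\dim Q=e-1$. The only candidates for a corner are the two unit normals $\pm l$ of $Q$. The vector $\theta(l)=-\theta(-l)$ spans the line $K\cap\lin Q$, so at least one of $\pm\theta(l)$ lies in $C$. Both do exactly when $\theta(l)\in\lin G$, which by admissibility means $G=Q$. Thus $G$ has $\mu(G)$ corners.

Let $\dim Q=e$. The face $Q$ has no corner, and $\mu(Q)=0$, so assume $G\neq Q$. A nonzero vector of $A$ lies in the interior of $C$ or in the relative interior of a facet of $C$. Since $K$ is transversal to the facets, $A$ is two-dimensional. Also $A\neq K$, because $K\not\subseteq\lin G$. So $A$ is a sector of $K$, possibly a half-plane, bounded by two rays.

Each of the two rays lies in a unique facet $C(Q^l,G)$ of $C$. The projection of $l$ to $K$ is an outer normal of $A$ along that ray. Rotating the outer normal by a positive right angle gives the direction of the ray for exactly one of the two rays, and this ray yields a corner. Conversely, if $(l,G)$ is a corner, then $\langle l,\cdot\rangle$ is nonzero on $K$, is nonpositive on $A$, and vanishes at $\theta(l)\in A$. So $\theta(l)$ spans a boundary ray of $A$, and the corner is the one just found.
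\end{proof}

\begin{proof}[Proof of (ii)]
If $\dim Q\leq e-2$, then $\pi$ is injective on $Q$ and all faces survive. Multiplicities are unchanged, because $e$ and $e-2$ have the same parity.

Assume $\dim Q\geq e-1$. Then $Q$ itself does not survive, and $\pi Q$ is full-dimensional in $U_{e-2}$, so it has multiplicity $0$.

Let $G$ survive. Then $\pi$ is injective on $G$. Take $x$ in the relative interior of $G$, and let $H$ be the face of $\pi Q$ with $\pi x$ in its relative interior. Then $\pi G\subseteq H$ and $C(\pi Q,H)=\pi C$. If $z\in Q$ and $\pi z\in H$, then $-\pi(z-x)=\pi t$ for some $t\in C$. Hence $z-x+t\in A=\{0\}$. So both $z-x$ and its opposite lie in $C$, which gives $z\in G$. Thus $G$ is the preimage of $H$, and $H=\pi G$ is a proper face of $\pi Q$.

Conversely, a proper face of $\pi Q$ has preimage $G=Q^l$ for some nonzero $l\in U_{e-2}$. By~\eqref{eq:star}, $\dim G\leq e-2$. Since $K\subseteq l^\perp$ and $C\cap l^\perp=\lin G$, we get $A=K\cap\lin G=\{0\}$. So $G$ survives.
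\end{proof}

\subsection{Proof of Lemma~\ref{lem:nb}}\label{app:nb}

The sign argument below is a variant of Gale's evenness condition for cyclic polytopes.

\begin{proof}
Put $\tau_{i,1}=-i$, and $\tau_{i,j}=id+j$ for $2\leq j\leq d$. These numbers are all distinct. Let $\nu(t)=(1,t,\ldots,t^{d-1})$. For a small $\eta>0$, let $V_i$ consist of the points
$$
p_{i,a}=\sum_{j=1}^d(\eta a)^j\,\nu(\tau_{i,j}),\qquad a=1,\ldots,n_i.
$$
We identify linear functions on $\R^d$ with polynomials $q$ of degree at most $d-1$, so that $\langle q,\nu(t)\rangle=q(t)$. We regard each $\sigma_i$ as a subset of $\{1,\ldots,n_i\}$.

Given $T$ and $(\sigma_i)_{i\in T}$, put $h_i=2|\sigma_i|-1$ and
$$
q_0(t)=\prod_{i\in T}\prod_{j=1}^{h_i}(t-\tau_{i,j}).
$$
This polynomial has degree $\sum_ih_i\leq d-1$. The number $\kappa_i=q_0(\tau_{i,h_i+1})$ is positive. Indeed, its negative factors come from the indices $i'>i$ in $T$, and each of these gives an even number $h_{i'}-1$ of them.

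For real parameters $z=(z_{i,j})$, with $i\in T$ and $1\leq j\leq h_i$, let $R_z$ be the polynomial of degree less than $\sum_ih_i$ such that $R_z(\tau_{i,j})=\eta^{h_i+1-j}z_{i,j}$. Put $q_z=R_z-q_0$, which is nonzero. For $i\in T$,
\begin{equation}\label{eq:limit}
\eta^{-h_i-1}\langle q_z,p_{i,a}\rangle=\sum_{j=1}^{h_i}z_{i,j}a^j-\kappa_ia^{h_i+1}+O(\eta),
\end{equation}
where the error is an affine function of $z$ with coefficients $O(\eta)$.

First omit the error term. We can then choose $z=z^*$ so that the right side of~\eqref{eq:limit} equals a constant minus $\kappa_i\prod_{b\in\sigma_i}(a-b)^2$. Its maximizers are exactly the elements of $\sigma_i$. The conditions that the values on each $\sigma_i$ be equal form a linear system in $z$. This system has full row rank, by polynomial interpolation, since $h_i\geq|\sigma_i|-1$. All the remaining conditions are strict inequalities. Therefore a solution near $z^*$ persists under every sufficiently small change of the coefficients.

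There are finitely many choices of $T$ and $(\sigma_i)$, so one small $\eta>0$ works for all of them. With this $\eta$ fixed, the same stability allows us to move the points slightly into general position.
\end{proof}

\end{document}
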